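# Exact random-coding exponents for interference networks, and codes that exceed them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact random-coding error exponent, under optimal decoding, of a receiver that wants any subset of the messages carried by any number of constant-composition codebooks. A universal decoder attains it. This solves the case of the Han–Kobayashi ensemble, which Huleihel and Merhav left open. We then construct codes whose exponents are never smaller than the ensemble exponents and are strictly larger at low rates. For two-user interference channels with finite Bhattacharyya distances, these codes are optimal among all codes at zero rate.

## 1. Known results and what is new

Etkin, Merhav and Ordentlich [2] gave the first exponents for optimal decoding on the discrete memoryless interference channel. Huleihel and Merhav [1] improved them. Their Theorem 1 is a lower bound for the ordinary ensemble, with one codebook per user. Their Theorem 2 is a lower bound for the Han–Kobayashi (HK) ensemble with a suboptimal decoder. They leave the optimal HK decoder open.

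Scarlett, Martinez and Guillén i Fàbregas [3] independently obtained the first bound, apart from one term. They proved ensemble tightness for the cognitive (superposition) version of the problem.

Exact ensemble exponents are also known for the multiple-access channel when both messages are wanted [4, 5], and for two-layer superposition codes [6]. For general interference networks, the rate region of random codes under optimal decoding is known [7].

For the multiple-access channel, expurgated bounds appear in [8, 9]. A converse that is tight at zero rate appears in [10], conditional on a conjecture.

To my knowledge, the following results are new.

1. **Theorem 1** gives the exact exponent for any number of product or tree-structured codebooks and any set of wanted messages. It determines the optimal ensemble error probability up to a polynomial factor, with a universal decoder. In particular it covers the HK ensemble with optimal decoding. This exponent can be positive where the decoder of [1, Theorem 2] has exponent zero.
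2. **Proposition 1** shows that the ordinary-ensemble bound of [1, 3] is exact. A larger exponent therefore cannot come from the average of that ensemble.
3. **Theorem 2** gives such larger exponents, for all receivers simultaneously. They are at least the exact ordinary or HK exponents at all rates. They are strictly larger at all sufficiently small rates, for every channel and input law with a positive zero-rate ensemble exponent.
4. **Theorem 3** determines the zero-rate exponent region over all codes, when the Bhattacharyya distances are finite.

**Sources of ideas.** Rate-penalized information scores appear in [6, 11, 12, 13]. Union bounds over subsets of codebooks appear in [1, 5]. Expurgating the codebook of larger rate is from [8]. Theorem 3 extends the single-user theorem of [14]; the use of nearly symmetric subcodes in such converses is known, see [15].

All alphabets are finite and logarithms are natural. We use the standard size estimates for type classes [16].

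## 2. The exact exponent

### The ensemble

There are $K$ *layers*, arranged in a rooted forest. Let $p(k)$ be the parent of layer $k$, with $Z_{p(k)}$ constant if $k$ is a root. A set of layers is *closed* if it contains the parent of each of its non-root elements. Unions and intersections of closed sets are closed. **The letters $S,T$ always denote closed sets**, possibly empty.

Write $Z=(Z_1,\dots,Z_K)$, let $U$ be a time-sharing variable, and fix
$$P(u,z)=P(u)\prod_k P(z_k\mid u,z_{p(k)}).$$
Let $P^{(n)}\to P$ have the same form and support, with marginals on $(U,Z_{p(k)},Z_k)$ that are $n$-types. Fix a sequence $\mathbf u$ of type $P^{(n)}_U$.

Layer $k$ has $M_k\ge2$ messages, where $\frac1n\log M_k\to R_k$. Put $M_S=\prod_{k\in S}M_k$. The message tuple $m=(m_1,\dots,m_K)$ is uniform.

The word $\mathbf z_k(m)$ is indexed by the components of $m$ on the path from the root to $k$. Words are drawn from the roots down. Given its parent word, each is drawn independently and uniformly among the sequences that make $(\mathbf u,\mathbf z_{p(k)},\mathbf z_k)$ have type $P^{(n)}_{UZ_{p(k)}Z_k}$.

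A *receiver* observes the output of a memoryless channel $W(y|u,z)$ and wants $m_{\mathcal D}$, where $\emptyset\ne\mathcal D\subseteq[K]$. Symbolwise maps from layers to channel inputs are absorbed into $W$. Let $\bar P_{\rm opt}$ be the ensemble-average error probability of the optimal decoder of $m_{\mathcal D}$.

For receiver 1 of an interference channel, the ensembles of [1] are as follows.

| Ensemble | Layers | Forest | $\mathcal D$ |
|---|---|---|---|
| Ordinary | $1,2$ | no edges | $\{1\}$ |
| HK | $11,12,21,22$ | no edges | $\{11,12\}$ |
| Hierarchical | $11,12,21,22$ | one edge per user | $\{11,12\}$ |

### The formula

Put
$$\delta(Q)=D(Q\|PW),\qquad f(Q)=\mathbb E_Q\log W(Y|U,Z),\qquad h_k=H_P(Z_k|U,Z_{p(k)}).$$
Let $\mathcal Q$ be the set of laws $Q_{UZY}$ with $\delta(Q)<\infty$ and $Q_{UZ_{p(k)}Z_k}=P_{UZ_{p(k)}Z_k}$ for all $k$. This set is compact, and on it
$$\delta(Q)=\sum_k h_k-H_Q(Z,Y|U)-f(Q).\tag{1}$$
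Define
$$g_Q(S)=\sum_{k\in S}(h_k-R_k)-H_Q(Z_S|U,Y),\qquad g^*_Q=\max_S g_Q(S),$$
$$\Delta(Q)=g_Q^*-\max_{T\not\supseteq\mathcal D}g_Q(T),\qquad 
E^*(R)=\min_{Q\in\mathcal Q}\{\delta(Q)+\Delta(Q)\}.\tag{2}$$

### The decoder

Fix $\mathbf y$, and a joint type $Q$ that has the prescribed marginals $P^{(n)}_{UZ_{p(k)}Z_k}$ and agrees with the type of $(\mathbf u,\mathbf y)$. Call a tuple $m$ *$(Q,S)$-good* if $(\mathbf u,\mathbf z_S(m),\mathbf y)$ has type $Q_{UZ_SY}$. Let $\pi_Q(S)>0$ be the probability of this over the random code, and set
$$\mu_Q(S)=M_S\,\pi_Q(S).$$
For a given $S$, this number depends only on $Q_{UZ_SY}$. It does not depend on $m$, on the particular $\mathbf y$, or on $W$. Counting sequences gives, uniformly in $Q$,
$$\mu_Q(S)=e^{-n(g_Q(S)+o(1))}.\tag{3}$$

Given the output $\mathbf y$, let $Q_m$ be the type of $(\mathbf u,\mathbf z(m),\mathbf y)$. The *universal decoder* finds a pair $(m,S)$ minimizing $\mu_{Q_m}(S)$ and outputs $m_{\mathcal D}$. Ties are broken arbitrarily. Let $\bar P_{\rm univ}$ be its ensemble-average error probability.

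**Theorem 1.** Let $\mathsf Q$ be the random joint type of $\mathbf u$, the transmitted words and the output, and put
$$\Phi_n=\mathbb E\left[\frac{\min_S\mu_{\mathsf Q}(S)}{\min_{T\not\supseteq\mathcal D}\mu_{\mathsf Q}(T)}\right].$$
For every $W$ and $\mathcal D$,
$$\frac{\Phi_n}{2\cdot6^K}\le\bar P_{\rm opt}\le\bar P_{\rm univ}\le3^K(n+1)^{|\mathcal U||\mathcal Z||\mathcal Y|}\,\Phi_n.\tag{4}$$
Moreover,
$$\lim_{n\to\infty}-\tfrac1n\log\bar P_{\rm opt}=\lim_{n\to\infty}-\tfrac1n\log\bar P_{\rm univ}=E^*(R).$$

Both terms in (2) are nonnegative, so $E^*(R)>0$ exactly when $\Delta(PW)>0$.

## 3. Proof of Theorem 1

For tuples $m,m'$, let $A(m,m')$ be the set of layers $k$ such that $m$ and $m'$ agree on the whole path from the root to $k$. This set is closed. It consists of the layers in which the two tuples use the same random word.

**Lemma 1.** Fix $\mathbf y$, $Q$ and $T\subseteq S$. Suppose $A(m,m^i)\cap S\subseteq T$ for $i=1,\dots,j$. Condition on $\mathbf z_T(m)$ and on all words of $m^1,\dots,m^j$. Then the probability that $m$ is $(Q,S)$-good equals $\pi_Q(S)/\pi_Q(T)$ if $m$ is $(Q,T)$-good, and is zero otherwise.

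*Proof.* The words of $m$ in $S\setminus T$ are neither words of any $m^i$ nor ancestors of such words. Hence only the conditioning on $\mathbf z_T(m)$ matters.

Coordinate permutations that fix $(\mathbf u,\mathbf y)$ preserve the ensemble and act transitively on the good values of $\mathbf z_T(m)$. So the conditional probability is the same for all good values. Since $(Q,S)$-good implies $(Q,T)$-good, it equals the stated ratio. ∎

### Upper bound in (4)

Condition on the transmitted tuple $m$, its words and $\mathbf y$. Put $Q=Q_m$ and $\mu_*=\min_S\mu_Q(S)$. Given the transmitted words, the rest of the code is independent of $\mathbf y$.

An error requires a pair $(m',S)$ with $m'_{\mathcal D}\ne m_{\mathcal D}$ and $\mu_{Q_{m'}}(S)\le\mu_*$. For such a pair, $T=S\cap A(m,m')$ does not contain $\mathcal D$.

Fix $S$, $T$ and the $(U,Z_S,Y)$-marginal $V$ of $Q_{m'}$. It must agree with $Q$ on $(U,Z_T,Y)$ and satisfy $\mu_V(S)\le\mu_*$. There are at most $M_S/M_T$ choices of $m'_S$. By Lemma 1, the probability that one of them has type $V$ is at most
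$$\frac{M_S}{M_T}\,\frac{\pi_V(S)}{\pi_Q(T)}=\frac{\mu_V(S)}{\mu_Q(T)}\le\frac{\mu_*}{\mu_Q(T)}.$$
Sum over the at most $3^K$ pairs $T\subseteq S$ and over $V$, and take expectations.

### Lower bound in (4)

Reveal $\mathsf Q$ to the decoder, which can only help it. Fix $\mathbf y$ and $Q$. In this part, "good" means $(Q,[K])$-good, and expectations are over the code with $\mathbf y$ held fixed. Abbreviate $M=M_{[K]}$, $\pi=\pi_Q([K])$, $\mu=M\pi$ and $\mu_*=\min_S\mu_Q(S)$.

Let $N$ be the number of good tuples. Let $N_a$ be the number of those with $m_{\mathcal D}=a$, and put $N_{\max}=\max_aN_a$. All good tuples have the same likelihood $e^{nf(Q)}$. Therefore
$$\bar P_{\rm opt}\ge\sum_{\mathbf y,Q}\frac{e^{nf(Q)}}M\,\mathbb E[N-N_{\max}],
\qquad \Pr(\mathbf Y=\mathbf y,\mathsf Q=Q)=\frac{e^{nf(Q)}}M\,\mu .$$
So it suffices to prove, for each $T\not\supseteq\mathcal D$, that
$$\mathbb E[N-N_{\max}]\ge\frac{\mu\,\mu_*}{2\cdot6^K\mu_Q(T)}.\tag{5}$$

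Let $\mathcal P$ be the set of ordered pairs $(m,m')$ with $m_T=m'_T$ and $m_k\ne m'_k$ for every $k\notin T$. Such pairs have $m_{\mathcal D}\ne m'_{\mathcal D}$. Let $G_{mm'}$ be the event that both tuples are good.

Since every $M_k\ge2$, we have $|\mathcal P|\ge2^{-K}M^2/M_T$. Lemma 1 gives $\Pr(G_{mm'})=\pi^2/\pi_Q(T)$. Thus
$$\sum_{\mathcal P}\Pr(G_{mm'})\ge2^{-K}\mu^2/\mu_Q(T).\tag{6}$$

For every code,
$$\sum_{\mathcal P}\mathbf 1_{G_{mm'}}\le N^2-\sum_aN_a^2\le N^2-N_{\max}^2\le2N(N-N_{\max}).$$
Divide by $2N$ on the event $N>0$, take expectations, and apply Jensen's inequality:
$$\mathbb E[N-N_{\max}]\ge\frac12\sum_{\mathcal P}\frac{\Pr(G_{mm'})}{\mathbb E[N\mid G_{mm'}]}.\tag{7}$$

To bound the denominator, classify each tuple $m''$ by the closed set $S=A(m'',m)\cup A(m'',m')$. At most $2^{|S|}M/M_S$ tuples have a given $S$, because $m''_k\in\{m_k,m'_k\}$ for $k\in S$. Given the words of $m$ and $m'$, each such tuple is good with probability at most $\pi/\pi_Q(S)$, by Lemma 1. Hence
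$$\mathbb E[N\mid G_{mm'}]\le\sum_S2^{|S|}\frac{\mu}{\mu_Q(S)}\le3^K\frac\mu{\mu_*}.\tag{8}$$
Inequalities (6)–(8) give (5).

### The limit

A type $Q$ of positive probability is supported in the support of $PW$, and $\Pr(\mathsf Q=Q)=e^{-n(\delta(Q)+o(1))}$ uniformly. By (3),
$$-\tfrac1n\log\Phi_n=\min\{\delta(Q)+\Delta(Q):\Pr(\mathsf Q=Q)>0\}+o(1).$$
The objective is continuous on laws supported in that set, and every limit point of such types lies in $\mathcal Q$.

Conversely, every $Q\in\mathcal Q$ is a limit of such types. Start with words whose joint type with $\mathbf u$ tends to $Q_{UZ}$. From the roots down, change $o(n)$ symbols in each word to obtain the prescribed marginals. Then choose $\mathbf y$ by rounding $Q_{Y|UZ}$ without enlarging its support, using $W$ wherever $Q_{UZ}$ vanishes.

The minimum therefore tends to $E^*(R)$. ∎

## 4. Comparison with the bounds of Huleihel and Merhav

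In this section $U$ is constant and $h_{\rm b}$ is the binary entropy.

### The ordinary ensemble

Take $Z=(X_1,X_2)$ and $\mathcal D=\{1\}$. Put
$$\phi_1(Q)=I_Q(X_1;X_2,Y),\qquad\phi_2(Q)=I_Q(X_1;Y)+[I_Q(X_2;X_1,Y)-R_2]_+.$$
Write $g_1,g_2,g_{12}$ for the values of $g_Q$ on the nonempty sets. Then
$$g_{12}\ge g_1+g_2,\qquad \phi_1-R_1=g_{12}-g_2,\qquad \phi_2-R_1=\max(g_1,g_{12}).$$
If $g_2\le0$, then $\Delta=[\phi_2-R_1]_+$ and $\phi_2\le\phi_1$. If $g_2>0$, then $\Delta=[\phi_1-R_1]_+$ and $\phi_1\le\phi_2$. Hence
$$E^*(R_1,R_2)=\min_{Q\in\mathcal Q}\Big\{\delta(Q)+\big[\min\{\phi_1(Q),\phi_2(Q)\}-R_1\big]_+\Big\}.\tag{9}$$

We now recall the bound of [1]. All laws below have input marginals $P_{X_1}$ and $P_{X_2}$. Put
$$F(Q)=f(Q)+[R_2-I_Q(X_2;X_1,Y)]_+,$$
$$t_0(Q)=\max\{F(Q'):Q'_{X_1Y}=Q_{X_1Y},\ I_{Q'}(X_2;X_1,Y)\le R_2\}.$$
Let $\hat E_1(Q)$ be the minimum of $\phi_1(\tilde Q)+[I_{\hat Q}(X_2;X_1,Y)-R_2]_+$ subject to
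$$\tilde Q_{X_2Y}=Q_{X_2Y},\qquad\hat Q_{X_1Y}=\tilde Q_{X_1Y},\qquad\max\{f(\tilde Q),F(\hat Q)\}\ge\max\{f(Q),t_0(Q)\}.$$
Define $\hat E_2(Q)$ in the same way, with objective $[I_{\hat Q}(X_2;Y)-R_2]_+$ and with $F(\hat Q)$ increased to $f(\hat Q)+[R_2-I_{\hat Q}(X_2;Y)]_+$. The bound is
$$E_{\rm HM}=\min_{Q\in\mathcal Q}\Big\{\delta(Q)+\max\big([\hat E_1(Q)-R_1]_+,\hat E_2(Q)\big)\Big\}.$$
The remark below explains our reading of the outer minimum. The bound of [3] omits $\hat E_2$.

**Proposition 1.** $\hat E_2\equiv0$ and $E_{\rm HM}=E^*$.

*Proof.* Identity (1) can be written in two ways:
$$\delta(Q)=\phi_1(Q)+I_Q(X_2;Y)-H_Q(Y)-f(Q)=\phi_2(Q)+R_2-H_Q(Y)-F(Q).\tag{10}$$

Let $Q^\circ$ attain $t_0(Q)$. The feasible pair $(\tilde Q,\hat Q)=(Q,Q^\circ)$ shows that $\hat E_2(Q)=0$ and $\hat E_1(Q)\le\phi_1(Q)$.

If $F(Q)\ge t_0(Q)$, the feasible pair $(Q_YQ_{X_1|Y}Q_{X_2|Y},\,Q)$ shows that $\hat E_1(Q)\le\phi_2(Q)$. Otherwise, apply this argument to $Q^\circ$, which satisfies $F(Q^\circ)=t_0(Q^\circ)>F(Q)$. It has $\phi_2(Q^\circ)\le\phi_2(Q)$, and hence $\delta(Q^\circ)\le\delta(Q)$ by (10). By (9), $E_{\rm HM}\le E^*$.

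For the reverse inequality, let $(\tilde Q,\hat Q)$ attain $\hat E_1(Q)$. Since $\max\{f(Q),t_0(Q)\}\ge F(Q)\ge f(Q)$, either $f(\tilde Q)\ge f(Q)$ or $F(\hat Q)\ge F(Q)$. Put $(Q',i)=(\tilde Q,1)$ in the first case and $(\hat Q,2)$ in the second.

Then $Q'\in\mathcal Q$ and $\hat E_1(Q)\ge\phi_i(Q')$, and (10) gives
$$\delta(Q')-\phi_i(Q')\le\delta(Q)-\phi_i(Q).$$
So either $\phi_i(Q')\ge\phi_i(Q)$ or $\delta(Q')\le\delta(Q)$. Evaluating (9) at $Q$ or at $Q'$, respectively, gives $\delta(Q)+[\hat E_1(Q)-R_1]_+\ge E^*$. ∎

**Remark.** As printed, the outer minimum in [1] uses $D(Q_{Y|X_1X_2}\|W|P_{X_1}\times P_{X_2})$. Read literally, it allows only independent inputs. Dependent input types must be included, at cost $I_Q(X_1;X_2)$, as they are in $\delta$.

To see this, take $Y=(X_2,X_1X_2)$, $X_2$ uniform, $P_{X_1}(1)=1/4$ and $R_1=0$. A law in $\mathcal Q$ is determined by its $Y$-marginal, or equivalently by $a=Q(X_1=1|X_2=1)$. The literal formula allows only $a=1/4$. Feasibility forces $\tilde Q=Q$ or $\hat Q=Q$, so its value is at least $h_{\rm b}(1/4)/2$. But (9) gives $E^*\le2I_Q(X_1;X_2)+h_{\rm b}(a)/2$. This is smaller for $a$ slightly below $1/4$, because $I_Q(X_1;X_2)=O((a-1/4)^2)$.

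### The HK ensemble

Formula (2), with $S$ ranging over the 16 subsets of the four layers, is the exact exponent of the optimal HK decoder. It therefore dominates every valid bound for that ensemble.

The decoder of [1, Theorem 2] instead maximizes the likelihood of $(m_{11},m_{12},m_{21})$. For a given ensemble, this can lose the whole exponent.

**Proposition 2.** Let $Y_1=X_1\oplus BX_2$ and $Y_2=X_2$, where $B\sim{\rm Bern}(3/4)$ is independent noise. Take $Z_{11}=X_1$ and $Z_{21}=X_2$ uniform on $\{0,1\}$, with the other two layers absent, and $(R_1,R_2)=(0.02,0.68)$. Both receivers have $E^*>0$. Along even $n$, the decoder of [1, Theorem 2] at receiver 1 has average error probability at least $1/2-o(1)$, however it breaks ties.

*Proof.* Both $\phi_i$ are at least $I_Q(X_1;Y)$. Under $PW$ we have $I(X_1;Y_1)=\log2-h_{\rm b}(3/8)>0.03>R_1$. Likewise $I(X_2;Y_2)=\log2>R_2$. So $\Delta(PW)>0$ for both receivers.

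The decoder in question is joint maximum likelihood. Every pair of words has likelihood at most $(3/4)^{n/2}$, with equality exactly when $\mathbf x_1'\oplus\mathbf x_2'=\mathbf y$.

Let $j$ count the positions at which the transmitted $X_2$ is 1 and $B=0$. With probability tending to $1/2$, $j$ is positive and even. Assume this. For the transmitted word $\mathbf x_1$, the sequence $\mathbf y\oplus\mathbf x_1$ has weight $n/2-j$. So no pair containing $\mathbf x_1$ attains equality.

Also, $\mathbf y$ has even weight. The balanced solutions of $\mathbf x_1'\oplus\mathbf x_2'=\mathbf y$ thus form one nonempty conditional type class, of type $Q$ say, with
$$g_1=-R_1,\qquad g_2=-R_2,\qquad g_{12}=\log2-R_1-R_2.$$
All three are negative. Let $N$ count the solutions among the untransmitted words. By Lemma 1 and (3),
$$\operatorname{Var}N/(\mathbb EN)^2\le\sum_{S\ne\emptyset}e^{n(g_Q(S)+o(1))}\to0.$$
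So a solution exists with probability tending to one, and then the decoder errs. ∎

## 5. Codes that exceed the ensemble exponent

From now on the forest has no edges. This covers the ordinary and HK ensembles, with time-sharing. Define the score
$$\sigma(Q)=g_Q^*-\delta(Q).$$

For $T\not\supseteq\mathcal D$, let $\mathcal V_T(R)$ be the set of laws $V_{UZZ'Y}$ with $Z'_T=Z_T$ that satisfy two conditions.

- The marginals $Q=V_{UZY}$ and $Q'=V_{UZ'Y}$ lie in $\mathcal Q$, and $\sigma(Q')\ge\sigma(Q)$.
- Every nonempty subfamily $\mathcal A$ of the variables $\{Z_k\}_{k\in[K]}\cup\{Z'_k\}_{k\notin T}$ satisfies
$$\sum_{a\in\mathcal A}h_a-H_V(\mathcal A|U)\le\sum_{a\in\mathcal A}R_a-\max_{a\in\mathcal A}R_a,\tag{11}$$
where $h_a$ and $R_a$ are those of the layer of $a$.

Put
$$\Psi_T(V)=\delta(Q)+\max_{B\subseteq T^c}\Big\{\sum_{k\in B}(h_k-R_k)-H_V(Z'_B|U,Z,Y)\Big\},$$
$$E^{\rm ex}(R)=\min_{T\not\supseteq\mathcal D}\ \min_{V\in\mathcal V_T(R)}\Psi_T(V),$$
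with $\min\emptyset=\infty$. The constraints are closed in $(V,R)$, the objective is continuous, and $V$ ranges in a compact set. Hence $E^{\rm ex}$ is lower semicontinuous in $R$.

Let $P_T$ be the following law of $(U,Z,Z')$. We have $U\sim P_U$ and $Z'_T=Z_T$. Given $U$, the variables $Z_k$ ($k\in[K]$) and $Z'_k$ ($k\notin T$) are independent with laws $P_{Z_k|U}$. Put
$$d(u,z,z')=-\log\sum_y\sqrt{W(y|u,z)W(y|u,z')},\qquad\beta_T=\mathbb E_{P_T}\,d(U,Z,Z').$$

**Theorem 2.** Fix $P$ and finitely many receivers $(W,\mathcal D)$.

(a) For any message sizes with rates $R$, one sequence of codes achieves exponent at least $E^{\rm ex}(R)$ at every receiver simultaneously.

(b) $E^{\rm ex}(R)\ge E^*(R)$ for all $R$.

(c) $E^{\rm ex}(0)=\min_{T\not\supseteq\mathcal D}\beta_T$.

(d) If $E^*(0)>0$, then $E^{\rm ex}(R)>E^*(R)$ for all sufficiently small $R$.

*Proof of (a).* Draw $2M_k$ words in layer $k$. Consider collections of words with distinct indices, at most two from each layer. Call a collection *bad* if its joint type with $\mathbf u$ violates (11) by more than $\epsilon_n$. From each bad collection, delete a word whose layer has the largest rate in that collection.

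Fix the number of words taken from each layer, and let $r$ be the right side of (11). A given collection is bad with probability at most $e^{-n(r+\epsilon_n-o(1))}$. A given word is a largest-rate member of at most $e^{n(r+o(1))}$ such collections. These $o(1)$ terms do not depend on $\epsilon_n$.

Let $\epsilon_n\to0$ slowly enough. Then each word is deleted with probability $o(1)$. By Markov's inequality, with probability tending to one at least $M_k$ words survive in every layer.

Fix a receiver, and send a uniform tuple $m$ of the *unexpurgated* code. Let $\mathcal F$ be the event that, for some $m'$ with $T=A(m,m')\not\supseteq\mathcal D$, the type $V$ of $(\mathbf u,\mathbf z(m),\mathbf z(m'),\mathbf y)$ satisfies $\sigma(Q')\ge\sigma(Q)$ and satisfies every inequality (11) up to $\epsilon_n$.

Fix $T$ and $V$. The transmitted type equals $Q$ with probability at most $e^{-n(\delta(Q)-o(1))}$. Given this, for each $B\subseteq T^c$, a union bound over $m'_B$ bounds the probability that a suitable $m'$ exists by
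$$\exp\Big\{-n\Big(\sum_{k\in B}(h_k-R_k)-H_V(Z'_B|U,Z,Y)-o(1)\Big)\Big\}.$$
So the pair $(T,V)$ contributes at most $e^{-n(\Psi_T(V)-o(1))}$.

For a contributing type, $\delta(Q)$ is finite, and the score condition makes $\delta(Q')$ finite. By continuity, all limit points of contributing types lie in $\mathcal V_T(R)$. There are polynomially many types, so
$$\liminf_{n\to\infty}-\tfrac1n\log\Pr(\mathcal F)\ge E^{\rm ex}(R).$$

Suppose there are $L$ receivers. By Markov's inequality, with probability at least $1/2$ the code $\mathcal C$ satisfies $\Pr(\mathcal F|\mathcal C)\le2L\Pr(\mathcal F)$ at all of them. For large $n$, choose such a code with enough survivors, and keep $M_k$ survivors in layer $k$.

Each receiver maximizes $\sigma(Q_m)$ over the retained tuples. No bad collection remains, so an error implies $\mathcal F$. The retained tuples are a fraction $2^{-K}$ of all tuples. The error probability is therefore at most $2^{K+1}L\Pr(\mathcal F)$.

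*Proof of (b).* Let $V\in\mathcal V_T(R)$, and let $S$ maximize $g_{Q'}$. Put $T'=S\cap T$ and $B=S\setminus T$. Then $T'\not\supseteq\mathcal D$ and $g_{Q'}(T')=g_Q(T')$. Since
$$H_V(Z'_B|U,Z,Y)\le H_V(Z'_B|U,Z'_{T'},Y),$$
we get
$$\Psi_T(V)\ge\delta(Q)+g^*_{Q'}-g_{Q'}(T').$$
If $\delta(Q)\ge\delta(Q')$, the right side is at least $\delta(Q')+\Delta(Q')$. Otherwise the score condition gives $g^*_{Q'}\ge g^*_Q$, and the right side is at least $\delta(Q)+\Delta(Q)$. In both cases it is at least $E^*(R)$.

*Proof of (c).* At $R=0$, condition (11) says exactly that $V_{UZZ'}=P_T$. The maxima defining $g^*_Q$ and $\Psi_T$ are attained at $[K]$ and $T^c$. By (1), $\sigma(Q)=H_Q(Y|U)+f(Q)$, so the score condition is $f(Q')\ge f(Q)$. Therefore
$$\Psi_T(V)=\mathbb E_V\log\frac{V(Y|U,Z,Z')}{W(Y|U,Z)}
\ge\mathbb E_V\log\frac{V(Y|U,Z,Z')}{\sqrt{W(Y|U,Z)W(Y|U,Z')}}\ge\beta_T.$$
If $\beta_T<\infty$, take
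$$V(y|u,z,z')=e^{d(u,z,z')}\sqrt{W(y|u,z)W(y|u,z')}.\tag{12}$$
By symmetry $Q=Q'$. So this law is feasible and gives equality throughout.

*Proof of (d).* Suppose $E^{\rm ex}(0)=E^*(0)$, which is finite. Take a minimizing $T$ and the law (12). Since $Q=Q'$,
$$E^*(0)=\Psi_T(V)=\delta(Q)+\big[g_Q([K])-g_Q(T)\big]+I_V(Z;Z'|U,Z_T,Y).$$
The first two terms sum to at least $E^*(0)$, so the last term vanishes. Thus $Z$ and $Z'$ are conditionally i.i.d. given $(U,Z_T,Y)$. By the definition of $P_T$, they are also conditionally i.i.d. given $(U,Z_T)$. Computing $\Pr(Z=Z')$ in both ways gives
$$\mathbb E\sum_zQ(z|U,Z_T,Y)^2=\mathbb E\sum_zQ(z|U,Z_T)^2.$$
By strict convexity, $Q(z|U,Z_T,Y)=Q(z|U,Z_T)$ almost surely. Hence the pair $(Z,Z')$ is independent of $Y$ given $(U,Z_T)$.

It follows that $W(\cdot|u,z)=V(\cdot|u,z,z)$ depends only on $(u,z_T)$ on the support of $P$. Then $\beta_T=0$, which contradicts $E^*(0)>0$.

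So $E^{\rm ex}(0)>E^*(0)$. Since $E^{\rm ex}$ is lower semicontinuous and $E^*$ is continuous, the strict inequality holds near $R=0$. ∎

**Example.** Take the test channel of [1, 2]: $Y_1=X_1X_2\oplus N$ and $Y_2=X_2$, with $N\sim{\rm Bern}(p)$ and $p=0.01$. Use uniform inputs, and put $b=2\sqrt{p(1-p)}$.

In (9), choose $Q$ with independent inputs. Leave the channel unchanged when $X_2=0$, and use crossover probability $\sqrt p/(\sqrt p+\sqrt{1-p})$ when $X_2=1$. For receiver 1 this gives
$$E_{\rm HM}(0,0)=E^*(0,0)\le\delta(Q)+\phi_1(Q)=\tfrac12\log\tfrac2{1+b}<0.256.$$
Since this $Q$ has independent inputs, the same number bounds the formula of [1] as printed.

On the other hand, $\beta_{\{2\}}=\frac14\log\frac1b$ and $\beta_\emptyset=\frac38\log\frac1b$. Hence
$$E^{\rm ex}(0,0)=\tfrac14\log\tfrac1b>0.403.$$

## 6. Optimality among all codes at zero rate

Consider a two-user interference channel with marginal channels $W_1,W_2$. For input pairs $x=(x_1,x_2)$ and $x'=(x_1',x_2')$, put
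$$d_\ell(x;x')=-\log\sum_y\sqrt{W_\ell(y|x)W_\ell(y|x')},\qquad \ell=1,2.$$
Call a pair $(E_1,E_2)$ of nonnegative numbers *achievable* if some sequence of codes with $M_1,M_2\to\infty$ has average error probabilities satisfying $\liminf-\frac1n\log P_{e,\ell}\ge E_\ell$ for $\ell=1,2$.

**Theorem 3.** Suppose $d_1$ and $d_2$ are finite, as holds when $W_1,W_2>0$. Then $(E_1,E_2)$ is achievable if and only if there is a law $P_UP_{X_1|U}P_{X_2|U}$, with $|\mathcal U|\le5$, such that
$$E_1\le\min\{\mathbb E\,d_1(X_1,X_2;X_1',X_2),\ \mathbb E\,d_1(X_1,X_2;X_1',X_2')\},$$
$$E_2\le\min\{\mathbb E\,d_2(X_1,X_2;X_1,X_2'),\ \mathbb E\,d_2(X_1,X_2;X_1',X_2')\}.$$
Here $X_1,X_1',X_2,X_2'$ are independent given $U$, and $X_k'$ has the same conditional law as $X_k$. Every such pair is a limit of exponent pairs achievable at positive rates.

*Proof.* Sufficiency is Theorem 2(a) and (c), with $M_1=M_2=n$. The last assertion follows from the lower semicontinuity of $E^{\rm ex}$. For necessity, take any sequence of codes achieving $(E_1,E_2)$.

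*Step 1: a large rectangle of reliable pairs.* By Markov's inequality, at least half of the message pairs have conditional error probability at most $4P_{e,\ell}$ at both receivers.

By the Kővári–Sós–Turán theorem [17], for each $L$, a bipartite graph of density at least $1/2$ contains $K_{L,L}$ once both sides are large enough. So the reliable pairs contain an $L_n\times L_n$ rectangle with $L_n\to\infty$. Relabel it as $[L_n]\times[L_n]$.

*Step 2: four conditionally independent words.* Let $\tau$ be uniform on $[n]$. Consider the random symbols $x_{1,\tau}(i)$ and $x_{2,\tau}(j)$, for $i,j\le L_n$. By a diagonal argument, all their finite-dimensional laws converge along a subsequence of blocklengths. By Kolmogorov's extension theorem, the limits are the laws of an infinite family $(A_i)_{i\ge1},(B_j)_{j\ge1}$.

Bounded sequences in $L^2$ have weakly convergent subsequences. After discarding indices, we may therefore assume that
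$$\mathbf 1\{A_i=a\}\rightharpoonup p_a,\qquad\mathbf 1\{B_j=b\}\rightharpoonup q_b$$
for all $a,b$. The limits $p=(p_a)$ and $q=(q_b)$ are almost surely probability vectors. Applying weak convergence to one factor at a time gives
$$\lim_i\lim_{i'}\lim_j\lim_{j'}\Pr(A_i=a,A_{i'}=a',B_j=b,B_{j'}=b')=\mathbb E[p_ap_{a'}q_bq_{b'}]=:\Lambda(a,a',b,b').$$
Hence, along a subsequence of blocklengths, the rectangle contains messages $i\ne i'$ and $j\ne j'$ whose four words have joint type tending to $\Lambda$.

*Step 3: binary tests.* Fix a receiver and drop the index $\ell$. Let $\mathbf x,\mathbf x'$ be sequences of input pairs whose joint type tends to a law $\lambda$ with $\lambda(x,x')=\lambda(x',x)$. Put $V(y|x,x')=e^{d(x;x')}\sqrt{W(y|x)W(y|x')}$. On the support of $V$,
$$\log\frac{V(y|x,x')}{W(y|x)}+\log\frac{V(y|x,x')}{W(y|x')}=2d(x;x').$$
Both summands are bounded. By symmetry, each has mean $\mathbb E_\lambda d$ under $\lambda V$.

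By Chebyshev's inequality, there is a set of outputs of $V^n(\cdot|\mathbf x,\mathbf x')$-probability tending to one on which
$$\min\{W^n(\mathbf y|\mathbf x),W^n(\mathbf y|\mathbf x')\}\ge e^{-n(\mathbb E_\lambda d+o(1))}\,V^n(\mathbf y|\mathbf x,\mathbf x').$$
Summing over this set shows that the two error probabilities of any test between $\mathbf x$ and $\mathbf x'$ add up to at least $e^{-n(\mathbb E_\lambda d+o(1))}$.

*Step 4: conclusion.* Receiver 1 distinguishes $(i,j)$ from $(i',j)$, and also from $(i',j')$. In each test the two error probabilities add up to at most $8P_{e,1}$. The two limiting laws induced by $\Lambda$ are symmetric. Step 3 therefore gives the stated bound on $E_1$, with expectations taken under $\Lambda$. The same argument gives the bound on $E_2$ under the same $\Lambda$.

The four expectations form the mean of a continuous $\mathbb R^4$-valued function of $(p,q)$, which ranges over a compact set. By Carathéodory's theorem, this mean is a convex combination of at most five values of that function. These define $U$. ∎

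Taking $W_1=W_2$ and maximizing $\min(E_1,E_2)$ gives the zero-rate reliability of the two-user multiple-access channel, under the same finiteness assumption and with no conjecture. We do not claim that $E^{\rm ex}$ is optimal at positive rates.
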